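\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Homogeneous spaces over free quantum groups]{Homogeneous spaces over quantum rotation and quantum permutation groups are selfless}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be $O_N^+$ with $N\geq3$, or the quantum automorphism group of a $C^*$-algebra of finite dimension at least $5$, for instance $S_N^+$ with $N\geq5$. We prove that every infinite dimensional reduced $C^*$-algebra on which $G$ acts ergodically is simple and selfless, and generates a factor. Such an algebra is either purely infinite, or has a unique trace, stable rank one and strict comparison. This applies to $C_r(G)$ itself, to the free spheres, and to algebras generated by free hypergeometric variables. We also prove that an arbitrary action of $O_N^+$ leaves every closed ideal invariant.
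\end{abstract}

\maketitle

\section*{Introduction}

Banica, Bichon and Curran showed in \cite{bbc} that quantum rotations and quantum permutations are related by a cocycle twist, and they closed their paper by asking what this relation says about the associated noncommutative spaces, such as the free spheres. These are examples of \emph{homogeneous spaces}, by which we mean unital $C^*$-algebras with an ergodic action, taken in reduced form. The background on such spaces is as follows:

\begin{enumerate}
\item Over $SU(2)$ and $SO(3)$ they were classified by Wassermann \cite{was}. All are of type I, and those of infinite dimension have diffuse center.

\item Over Wang's quantum groups \cite{wa1} there are many more, as was found in \cite{wa2}, \cite{bdv}. De Commer and Yamashita \cite{dya} parametrized them by weighted graphs, and there is a continuum of these. The parametrization describes the equivariant modules, and leaves open the structure of the algebra itself.
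\end{enumerate}

We determine this structure for all the spaces at once. Throughout the paper, $G$ is either $O_N^+$ with $N\geq3$, or $G_{aut}(B)$ with $\dim B\geq5$, taken with respect to the canonical trace. The second family contains $S_N^+$ for $N\geq5$, and its twists from \cite{bbc}.

\begin{thmA}
Let $A$ be an infinite dimensional homogeneous space over $G$, with invariant state $\varphi$. Then $A$ is simple, and $(A,\varphi)$ is selfless. Moreover:
\begin{enumerate}
\item If $\varphi$ is a trace, then it is the only tracial state, $A$ has stable rank one and strict comparison, and $\pi_\varphi(A)''$ is a ${\rm II}_1$ factor.
\item Otherwise $A$ is purely infinite, and $\pi_\varphi(A)''$ is a ${\rm III}_t$ factor, with $0<t\leq1$.
\end{enumerate}
\end{thmA}

Selflessness is Robert's notion \cite{rob}. It means that an ultrapower of $A$ contains a semicircular variable which is free from $A$, in the sense of reduced $C^*$-algebraic free products. The bounds on $N$ and $\dim B$ are optimal, since $C(O_2^+)$ and $C(S_4^+)$ are of type I.

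For quantum rotations we also have a result which needs no ergodicity.

\begin{thmB}
If $O_N^+$ with $N\geq3$ acts on a unital $C^*$-algebra $A$, in reduced form, then every closed ideal of $A$ is invariant.
\end{thmB}

In particular, the reduced crossed product by any minimal action of the dual of $O_N^+$ is simple. No nontrivial finitely generated residually finite group behaves in this way.

The closest earlier results concern the space $A=C_r(G)$. Its simplicity and factoriality are due to Vaes and Vergnioux \cite{vve} for $O_N^+$, and to Brannan \cite{bra} for $\dim B\geq8$. The commutative homogeneous spaces were studied by Freslon, Taipe and Wang \cite{ftw}. Selflessness and strict comparison were obtained for free groups in \cite{agk}, and then for many groups and free products, see \cite{hkr}, \cite{oza}. To our knowledge, selflessness, strict comparison and stable rank one are new already for $C_r(O_N^+)$ and $C_r(S_N^+)$.

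The main step is an averaging result in the tradition of Powers \cite{pow} and of \cite{vve}:
$$\sum_ix_i^*ax_i\to\varphi(a)1$$
Here $(x_i)$ is any suitably normalized multiplet in $A$, whose spin goes to infinity. To get selflessness we replace the sum by one Gaussian combination of the $x_i$, an idea going back to Haagerup and Thorbj\o rnsen \cite{hth}, and we use Ozawa's isometry criterion \cite{oza}. The estimates involve only the Temperley--Lieb category and the dimensions of its objects. These data are unchanged by twisting, so rotations and permutations are treated together.

Sections 1 and 2 lead to the averaging result. In 3 we apply it to ideals and factors, in 4 we study random multiplets, and in 5 we prove selflessness. Section 4 also settles the non-tracial case, and 6 lists some questions.

\section{Local operators}

Set $\delta=N$ and $I=\mathbb N$ for $O_N^+$, and $\delta=\sqrt{\dim B}$ and $I=2\mathbb N$ for $G_{aut}(B)$. Write $\delta=q+q^{-1}$ with $0<q<1$. Since $\delta^2\geq5$, we have $q^2<1/2$.

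By \cite{ba1}, \cite{ba2}, the representation category of $G$ is the Temperley--Lieb category of parameter $\delta$, or its even part. The irreducible representations $u^k$, with $k\in I$, act on the ranges $H_k$ of the Jones--Wenzl projections $P_k$. We have $H_{k+l}\subset H_k\otimes H_l$, and:
$$H_k\otimes H_l\simeq\bigoplus_{j=0}^{\min(k,l)}H_{k+l-2j},\qquad d_k=\dim H_k=[k+1],\qquad [k]=\frac{q^{-k}-q^k}{q^{-1}-q}$$

Subscripts of $H,P,d$ always belong to $I$. Let $\cup_j$ be the diagram of $j$ nested cups, and let $t_k\in H_k\otimes H_k$ be the normalized projection of $\cup_k$. We fix orthonormal bases with $t_k=d_k^{-1/2}\sum e_i\otimes e_i$, so that the coefficients $u^k_{ij}$ are self-adjoint. Since $G$ is of Kac type, partial traces of intertwiners are intertwiners.

We write $\tr$ for the normalized trace. The letter $C$ denotes constants depending only on $G$, and $\asymp$ is equality up to such constants. With $m=k+l-2j$, we put:
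$$W_j^{k,l}=q^{j/2}(P_k\otimes P_l)(1\otimes\cup_j\otimes1)P_m:H_m\to H_k\otimes H_l$$

\begin{proposition}\label{facts}
We have the following estimates:
\begin{enumerate}
\item $1\leq q^kd_k\leq(1-q^2)^{-1}$, and the upper bound is the limit as $k\to\infty$.
\item $\|(P_{a+b}\otimes1)(1\otimes P_{b+c})-P_{a+b+c}\|\leq Cq^b$.
\item $W_j^{k,l}$ is $w$ times an isometry, where $w=w(k,l,j)\asymp1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) is clear, and (2) is \cite[Lemma A.4]{vve}. The theta net formula \cite{kli} reads:
$$w^2=q^j\,\frac{[j]!\,[k-j]!\,[l-j]!\,[m+j+1]!}{[k]!\,[l]!\,[m+1]!}$$
Insert here $[a]!\asymp q^{-a(a-1)/2}(1-q^2)^{-a}$. All the powers cancel, which gives (3).
\end{proof}

Let $\mathcal F=\bigoplus_lH_l$. For $\xi\in H_k$ and $0\leq j\leq k$ we define an operator on $\mathcal F$ by
$$y_j(\xi)\eta=(W_j^{k,l})^*(\xi\otimes\eta),\qquad\eta\in H_l$$
with the value $0$ if $l<j$. We denote by $\xi^{[r]}:H_r\to H_{k-r}$ the matrix of coordinates of $\xi\in H_{k-r}\otimes H_r$. Finally, $Z_r$ is the projection of $H_k\otimes H_l$ onto the components $H_{k+l-2j}$ with $j\geq r$. Summing over $l$, we also regard $Z_r$ as acting on $H_k\otimes\mathcal F$.

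\begin{lemma}\label{basic}
Let $m=k+l-2j$, and let $r\in I$ satisfy $r\leq k,l$.
\begin{enumerate}
\item $\sum_iy_j(e_i)y_j(e_i)^*=w^2$ on $H_m$, and $\sum_iy_j(e_i)^*y_j(e_i)=w^2d_m/d_l$ on $H_l$.
\item The map $J_r=(P_k\otimes P_l)(1\otimes t_r\otimes1)$, defined on $H_{k-r}\otimes H_{l-r}$, has the same range as $Z_r$, and satisfies $\|J_r\zeta\|\asymp\|\zeta\|$.
\item If $r\leq j$, then $y_j(\xi)=q^{r/2}(W_{j-r}^{k-r,l-r})^*(\xi^{[r]}\otimes1)$ on $H_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sums in (1) are $W^*W$ and $(\Tr\otimes\id)(WW^*)$, and the latter is a scalar by Schur's lemma. The absorption property of the Jones--Wenzl projections gives:
$$J_rW_i^{k-r,l-r}=(q^rd_r)^{-1/2}W_{i+r}^{k,l}$$
This proves (2). It also proves (3), because $J_r^*(\xi\otimes\eta)=d_r^{-1/2}(\xi^{[r]}\otimes1)\eta$.
\end{proof}

\begin{definition}
An operator $y$ on $\mathcal F$, with blocks $y_l:H_l\to H_{l+s}$, is called local of degree $s$ and support $a$ if $y_l=P_{l+s}(y_a\otimes1)|_{H_l}$ for all $l\geq a$.
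\end{definition}

Any larger support works as well, and $y^*$ is local with support $a+s$. The operator $y_j(\xi)$ is local, of degree $k-2j$, with any support $a\geq j$. Applying Proposition \ref{facts} (2) to $y$ and to $y^*$, we get for $a\leq r\leq l$, on the space $H_r\otimes H_{l-r}$:
\begin{equation}\label{loc}
\|(y_r\otimes1)P_l-y_lP_l\|+\|P_{l+s}(y_r\otimes1)-y_lP_l\|\leq Cq^{r-a}\|y\|
\end{equation}

Thus, modulo compact operators, a product of local operators is a norm limit of local operators. In particular the local operators of degree $0$ are dense in a $C^*$-subalgebra
$$A_\infty\subset\prod_lB(H_l)\Big/\bigoplus_lB(H_l)$$
which is the boundary of Vaes and Vergnioux \cite{vve}. It has the trace $\tau(y)=\lim_l\tr(y_l)$, equal to $\tr(y_a)$ for $y$ of support $a$. In degree $s\neq0$ we set $\tau(y)=0$, and in all degrees we set $\|y\|_2=\tau(y^*y)^{1/2}$. Since $H_k$ has no nonzero invariant functional for $k>0$, we have:
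\begin{equation}\label{zero}
\tau(y_j(\xi))=0\qquad(\xi\in H_k,\ k>0)
\end{equation}

The next fact is familiar from the theory of Poisson boundaries, see \cite{dvv}. We give a direct proof.

\begin{lemma}\label{factor}
$M_\infty=\pi_\tau(A_\infty)''$ is a factor.
\end{lemma}

\begin{proof}
Embed $M_\infty$ into a tracial ultraproduct of the algebras $B(H_l)$, and take all limits along the ultrafilter. Let $e$ be a central projection, represented by projections $e_l$. Fix $a$, and put
$$g_l=\frac{d_{l-a}}{d_l}(\Tr\otimes\id)(e_l)\in B(H_{l-a})$$
so that $0\leq g_l\leq1$ and $\tr(g_l)=\tr(e_l)$. For $f\in B(H_a)$, centrality gives:
$$\Tr\big((P_l-e_l)(f\otimes1)e_l(f^*\otimes1)\big)=o(d_l)$$
Summing over the matrix units $f$, we get $\Tr((P_l-e_l)(1\otimes g_l))=o(d_l)$. In the same way, $\Tr(e_l(1\otimes(1-g_l)))=o(d_l)$. Hence $\|(1\otimes g_l)P_l-e_l\|_{HS}^2=o(d_l)$.

Now if $z$ is local of degree $0$ and support $a$, with $z_a\geq0$, then:
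$$\tau(ze)=\lim_l\frac{\Tr(P_l(z_a\otimes g_l))}{d_l}\leq\lim_l\frac{\Tr(z_a\otimes g_l)}{d_l}\leq\frac{\tau(z)\tau(e)}{1-q^2}$$
By \eqref{loc} this extends to $z=y^*y$ with $y$ local, and then to all positive $z\in M_\infty$. Taking $z=e$, we see that any nonzero central projection has trace at least $1-q^2>1/2$.
\end{proof}

\begin{theorem}\label{key}
For any local operator $y$ we have:
$$\lim_{r\to\infty}\ \sup_n\ \big\|Z_r\big(1_{H_n}\otimes(y-\tau(y))\big)Z_r\big\|=0$$
\end{theorem}

\begin{proof}
Let $s$ be the degree. Consider a sequence of indices $(r,n,l)$ with $r\to\infty$ in $I$, and unit vectors $v\in Z_r(H_n\otimes H_l)$ and $v'\in Z_r(H_n\otimes H_{l+s})$. For $b$ bounded of degree $s$ put
$$\psi(b)=\lim\langle(1\otimes b_l)v,v'\rangle$$
along a free ultrafilter. We must show that $\psi(y)=0$ if $s\neq0$, and $\psi(y)=\tau(y)\psi(1)$ if $s=0$.

Write $v=J_r\zeta$ with $\|\zeta\|\leq C$. For $b$ local, \eqref{loc} gives:
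$$(1\otimes b_l)v=(P_n\otimes P_{l+s})\big(1\otimes(1\otimes b_r)t_r\otimes1\big)\zeta+o(1)$$
Since $\|(1\otimes b_r)t_r\|\to\|b\|_2$, we get $|\psi(b)|\leq C\|b\|_2$.

Let now $z$ be local of degree $0$ and support $a$. Its transpose is $z_r^t=P_r(1\otimes z_a^t)P_r$, and so satisfies the mirror image of \eqref{loc}. From $(1\otimes z_r)t_r=(z_r^t\otimes1)t_r$ we obtain:
$$(1\otimes z_l)v=(z_n^t\otimes1)v+o(1)$$
The same holds for $z^*$ and $v'$. Since $z_n^t\otimes1$ commutes with $1\otimes b$, this gives $\psi(bz)=\psi(zb)$.

If $s=0$, then $\psi$ is represented by a central vector in $L^2(M_\infty)$, and Lemma \ref{factor} applies. If $s\neq0$, consider in a tracial ultraproduct of the algebras $B(H_l\oplus H_{l+s})$ the weak closure of the $2\times2$ matrices with local entries. This is a finite von Neumann algebra, whose diagonal corners are copies of $M_\infty$. Here $\psi$ is represented by an off-diagonal $L^2$ vector $Y$ which intertwines the two copies. If $Y\neq0$, then by Lemma \ref{factor} its left and right supports are the two diagonal projections, which are therefore equivalent. This is impossible, because the ratio of their traces is $q^{-s}\neq1$.
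\end{proof}

\section{The averaging result}

By an action of $G$ on a unital $C^*$-algebra $A$ we mean an injective unital coaction $\alpha:A\to A\otimes C_r(G)$, with $\alpha(A)(1\otimes C_r(G))$ total. If $h$ is the Haar trace, then $E=(\id\otimes h)\alpha$ is a faithful conditional expectation onto the fixed point algebra $A^G$.

A \emph{multiplet} of type $n$ is a family $x=(x_1,\ldots,x_{d_n})$ in $A$ with $\alpha(x_i)=\sum_px_p\otimes u^n_{pi}$. These form a space $K_n$, stable under $x\to x^*=(x_i^*)$. The entries of all the multiplets span a dense $*$-subalgebra $\mathcal A\subset A$. The sums $\sum x_i^*x_i$ and $\sum x_ix_i^*$ belong to $A^G$, and we set:
$$\|x\|_{col}=\Big\|\sum x_i^*x_i\Big\|^{1/2},\quad\|x\|_{row}=\Big\|\sum x_ix_i^*\Big\|^{1/2},\quad\|x\|=\max(\|x\|_{col},\|x\|_{row})$$
We write $x(\xi)=\sum\xi_ix_i$, and we let $x^{[r]}\in B(H_r,H_{n-r})\otimes A$ be the matrix with entries $x(P_n(e_a\otimes e_b))$.

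Fix a faithful representation $A\subset B(\mathcal K)$. Through $\alpha$, the algebra $A$ acts faithfully on:
$$\mathcal H=\mathcal K\otimes L^2(G)=\bigoplus_l\mathcal K_l\otimes H_l,\qquad\mathcal K_l=\mathcal K\otimes\bar H_l$$
Here $u^l_{pi}\in L^2(G)$ is identified with $d_l^{-1/2}\bar e_p\otimes e_i$. Decomposing $u^n\otimes u^l$ into irreducibles gives $x(\xi)=\sum_{j=0}^nx^j(\xi)$. The operator $x^j(\xi)$ maps level $l$ to level $m=l+n-2j$, by the block
\begin{equation}\label{block}
Y_j^l\otimes y_j(\xi),\qquad Y_j^l=w^{-2}\sqrt{d_l/d_m}\,\sum_px_p\otimes\overline{y_j(e_p)}
\end{equation}

Consider the column $V=\sum_ie_i\otimes x_i:\mathcal H\to H_n\otimes\mathcal H$. We write $V=\sum_jV_j$ with $V_j=\sum_ie_i\otimes x^j(e_i)$, and we put $\beta_j=\|V_j\|$. The projections $Z_r$ act on $H_n\otimes\mathcal H$ through the legs $H_n\otimes H_l$.

\begin{lemma}\label{beta}
For any multiplet $x$ of type $n$:
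\begin{enumerate}
\item $\beta_j\asymp q^{j-n/2}\sup_l\|Y_j^l\|$, and $\beta_j\leq\|x\|_{col}$.
\item $\|Y_j^l\|\leq C\|x\|_{row}$, and so $\beta_j\leq Cq^{j-n/2}\|x\|_{row}$.
\item $\beta_j\leq Cq^{r/2}\|x^{[r]}\|$, for $r\in I$ with $r\leq j$.
\item $Z_{n-j}V_j=V_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{basic} (1), the block of $V_j^*V_j$ at level $l$ is $w^2(d_m/d_l)(Y_j^l)^*Y_j^l\otimes1$. Also, each block of $V_j$ is a corner of $V$. This gives (1). Compressing $\sum x_ix_i^*$ to level $m$ gives $w^2Y_j^l(Y_j^l)^*\leq\|x\|_{row}^2$, which is (2).

For (3), insert Lemma \ref{basic} (3) into \eqref{block}, and use $\sum_p\overline{e_p^{[r]}}\otimes x_p=x^{[r]}$. For (4), observe that
$$\eta\to\sum_ie_i\otimes y_j(e_i)\eta=d_n^{1/2}(1\otimes(W_j^{n,l})^*)(t_n\otimes\eta)$$
is an intertwiner $H_l\to H_n\otimes H_m$, and that $l=n+m-2(n-j)$.
\end{proof}

\begin{theorem}\label{average}
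For each $k>0$ there is a sequence $\varepsilon_n\to0$ such that, for any action of $G$, any $a\in K_k$, any $x,x'\in K_n$ and any index $p$:
$$\Big\|\sum_ix_i^*a_px_i'\Big\|\leq\varepsilon_n\|x\|\cdot\|a\|\cdot\|x'\|$$
\end{theorem}

\begin{proof}
Assume that the three norms are $1$, and let $V,V'$ be the columns of $x,x'$. Choose $r\in I$ with $|r-n/4|\leq1$. By Lemma \ref{beta} (2) and (4) we have
$$\|(1-Z_r)V\|\leq\sum_{j>n-r}\beta_j\leq Cq^{n/4}$$
and likewise for $V'$. Now apply \eqref{block} and Lemma \ref{beta} (2) to $a$. We get:
$$\|V^*(1\otimes a_p)V'\|\leq Cq^{n/4}+C\sum_{j=0}^k\|Z_r(1\otimes y_j(e_p))Z_r\|$$
The right side tends to $0$, by Theorem \ref{key} and \eqref{zero}.
\end{proof}

\section{Ideals and factors}

Let $A$ be a homogeneous space, so that $A^G=\mathbb C$ and $E=\varphi$. The spaces $K_n$ are then finite dimensional \cite{boc}, with $\dim K_n\leq d_n$ by \cite{bdv}.

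Choose a basis of $K_n$ which is orthogonal for both the row and the column norm. By the orthogonality relations, each basis element $x$ satisfies
\begin{equation}\label{kms}
\varphi(x_ia)=\lambda\varphi(ax_i)\qquad(a\in A)
\end{equation}
for some $\lambda>0$. We call a multiplet satisfying \eqref{kms} and $\sum x_i^*x_i=1$ a \emph{$\lambda$-multiplet}. It then satisfies $\sum x_ix_i^*=\lambda$, and its adjoint is proportional to a $\lambda^{-1}$-multiplet. As shown in \cite{bdv}, the state $\varphi$ is faithful on $M=\pi_\varphi(A)''$, and these multiplets diagonalize its modular group.

If $x$ runs over multiplets with $\sum x_i^*x_i=1$ and $\sum x_ix_i^*\leq1$, whose types tend to infinity, then Theorem \ref{average} gives, in norm:
\begin{equation}\label{dix}
\Phi_x(a):=\sum_ix_i^*ax_i\to\varphi(a)1\qquad(a\in A)
\end{equation}

\begin{theorem}\label{simple}
An infinite dimensional homogeneous space $A$ is simple. If $\varphi$ is a trace, then it is the only tracial state, and $M$ is a ${\rm II}_1$ factor. Otherwise $M$ is a ${\rm III}_t$ factor, with $0<t\leq1$.
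\end{theorem}

\begin{proof}
There are $\lambda$-multiplets with $\lambda\leq1$ of arbitrarily large type. Thus \eqref{dix} applies, and $A$ is simple because $\varphi$ is faithful.

By \eqref{kms} the maps $\Phi_x$ preserve $\varphi$. Hence they are contractions of $L^2(M)$, and they converge strongly to the projection onto $\mathbb C1$. Since they fix the center, $M$ is a factor. If $\varphi$ is a trace then $\lambda=1$, so every tracial state is preserved by the maps $\Phi_x$, and equals $\varphi$.

If $\varphi$ is not a trace, there is a $\lambda$-multiplet $x$ with $\lambda<1$. For any $m$, some product $x_{i_1}\ldots x_{i_m}$ is nonzero. Its left and right supports belong to the centralizer $M^\varphi$, and their weights have ratio $\lambda^m$. Thus $M^\varphi$ is infinite dimensional. It is generated by the $1$-multiplets, which span an invariant $*$-subalgebra, so it is a factor by the tracial case. By \cite[Corollaire 3.2.7]{con}, the invariant $S(M)$ is then the spectrum of the modular operator of $\varphi$. This spectrum contains $\lambda$, which gives the type.
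\end{proof}

We turn now to Theorem B, in the following precise form.

\begin{theorem}\label{ideals}
Let $O_N^+$ with $N\geq3$ act on $A$, and let $J\subset A$ be a closed ideal, with quotient map $\pi$. Then $E(J)\subset J$ and $(\pi\otimes\id)\alpha(J)=0$.
\end{theorem}

\begin{proof}
Let $\omega$ be a pure state of $A^G$ which vanishes on $J\cap A^G$. For the first assertion we must show that $\omega(E(a))=0$ for $a\in J$. Let $e\in(A^G)^{**}\subset A^{**}$ be the minimal projection supporting $\omega$. Since $\omega$ extends to a state of $A/J$, we have $e\notin J^{**}$.

Let $\tilde K_n$ be the weak$^*$ closure of $K_n$ in $(A^{**})^{d_n}$. The norm of $K_n$ comes from an embedding into the direct sum of a row space and a column space over $A$. Hence, by Goldstine's theorem, the unit ball of $K_n$ is weak$^*$ dense in that of $\tilde K_n$. Taking limits one variable at a time, we see that Theorem \ref{average} holds for $x,x'\in\tilde K_n$.

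Suppose first that $e\tilde K_ne\neq0$ for infinitely many $n$. For $x\in e\tilde K_ne$, both $\sum x_i^*x_i$ and $\sum x_ix_i^*$ belong to $\mathbb Ce$. After rescaling, and taking adjoints if needed, we can assume $\sum x_i^*x_i=e$ and $\|x\|=1$. Then $\sum x_i^*ax_i\to\omega(E(a))e$ in norm, for every $a\in A$. For $a\in J$ the limit belongs to $J^{**}$, so $\omega(E(a))=0$.

Suppose now that only finitely many spaces $e\tilde K_ne$ are nonzero, and let $D$ be the span of their entries. The spectral projections of the action are bounded $A^G$-bimodule maps, so they extend to $A^{**}$. By separate weak$^*$ continuity of the product, the sum of their ranges is a $*$-algebra with a coaction. It follows that $D$ is a $C^*$-algebra, with unit $e$ and with an ergodic action, and that $eAe\subset D$. By \cite{boc}, $D$ is finite dimensional. The dual of $O_N^+$ being torsion-free \cite{voi}, any finite dimensional ergodic $O_N^+$-algebra is a matrix algebra. Thus $D\cap J^{**}=0$. For $a\in J$ we get $eae=0$, and so $\omega(E(a))e=E^{**}(eae)=0$.

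For the second assertion, let $v=1\oplus u^k$, acting on $H=\mathbb Ce_0\oplus H_k$. Apply the first assertion to the ideal $B(H)\otimes J$ of $B(H)\otimes A$, with the action $X\to v_{13}(\id\otimes\alpha)(X)v_{13}^*$. Taking $X=e_{j0}\otimes a$ with $a\in J$, we get:
$$(\id\otimes h)\big((1\otimes u^k_{ij})\alpha(a)\big)\in J$$
This holds for all $k,i,j$, and $h$ is faithful, so $(\pi\otimes\id)\alpha(a)=0$.
\end{proof}

In particular every nonzero ideal meets $A^G$. For a dual action on a reduced crossed product, this is the statement about minimal actions made in the introduction.

\section{Random multiplets}

In this section $g,g'$ are independent standard Gaussian vectors in the real span of the basis of $H_n$. We use the normalized operators $z_j(\xi)=q^{n/2-j}y_j(\xi)$. By Lemma \ref{beta} (1), the blocks of $x^j(\xi)$ have the form $Y\otimes z_j(\xi)$, with $\|Y\|\leq C\beta_j$.

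We need a standard estimate. If $F(\xi)$ is a real-linear family of operators, defined on a Hilbert space of dimension $D$, then:
\begin{equation}\label{gauss}
\mathbb E\|F(g)\|\leq C\Big\|\sum_iF(e_i)^*F(e_i)\Big\|^{1/2}+C\sqrt D\sup_{\|\xi\|=1}\|F(\xi)\|
\end{equation}
Indeed, for a unit vector $\eta$, the first norm bounds the mean of $\|F(g)\eta\|$, and the supremum bounds its Lipschitz constant in $g$. One then applies Gaussian concentration over a $1/2$-net of the unit sphere, having at most $5^{2D}$ points.

\begin{lemma}\label{random}
We have $\mathbb E\|z_j(g)\|\leq C\max(1,q^{n/2-j})$. Moreover, for a fixed local operator $y$ and a fixed $0<\epsilon<1/2$, we have, uniformly in $j,j'\leq(1/2-\epsilon)n$:
$$\mathbb E\|z_{j'}(g')^*\,y\,z_j(g)\|=O(q^{\epsilon n/2})$$
\end{lemma}

\begin{proof}
Take $r\in I\cap\{j-1,j\}$. Lemma \ref{basic} (3) gives:
\begin{equation}\label{norm}
\|y_j(\xi)\|\leq Cq^{j/2}\|\xi^{[r]}\|\leq Cq^{j/2}\|\xi\|
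\end{equation}
By \eqref{gauss} we have $\mathbb E\|g^{[r]}\|\leq C(d_{n-r}^{1/2}+d_r^{1/2})$, and the first assertion follows.

For the second one we can assume $j\leq j'$, by taking adjoints. Let $Q$ be the operator in the statement, let $s$ be the degree of $y$, and choose $R\in I$ with $n/2\leq R\leq n/2+2$.

We first reduce to the levels $l\leq R$. Starting from level $R$, the three factors $z_j(g)$, $y$, $z_{j'}(g')^*$ are applied at the levels $R$, $R+n-2j$, $R+n-2j+s$. Their supports are at most $j+1$, $O(1)$, $n-j'+1$. Since $j\leq j'$, in each case the level exceeds the support by at least $\epsilon n-O(1)$. Three applications of \eqref{loc} give, for $l\geq R$:
$$\|Q_l-(Q_R\otimes1)|_{H_l}\|\leq O(q^{\epsilon n})\,\|z_{j'}(g')\|\cdot\|z_j(g)\|$$
The right side does not depend on $l$, and has mean $O(q^{\epsilon n})$.

It remains to estimate $Q$ on $\bigoplus_{l\leq R}H_l$, a space of dimension $D\leq Cq^{-n/2}$. Let $S$ be the restriction of $yz_j(g)$ to this space. Fix $g$, and apply \eqref{gauss} to $F(\xi)=z_{j'}(\xi)^*S$. By Lemma \ref{basic} (1) and \eqref{norm} we obtain:
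$$\mathbb E_{g'}\|F(g')\|\leq C\big(q^{n/2-j'}+q^{-n/4}q^{n/2-j'/2}\big)\|S\|\leq Cq^{\epsilon n/2}\|S\|$$
Since $\mathbb E\|S\|\leq C\|y\|$, this finishes the proof.
\end{proof}

\begin{proposition}\label{isom}
Let $A$ be a homogeneous space, and fix $0<\epsilon<1/2$. Consider a sequence of multiplets $x$, of types $n\to\infty$, such that:
$$\sum_ix_i^*x_i=1,\qquad\sum_ix_ix_i^*\leq1,\qquad\sum_{j>(1/2-\epsilon)n}\beta_j\to0$$
Then $T(g)=\sum_{j\leq(1/2-\epsilon)n}x^j(g)$ satisfies $\mathbb E\|T(g)^*aT(g)-\varphi(a)1\|\to0$, for all $a\in\mathcal A$.
\end{proposition}

\begin{proof}
Put $Q(g,g')=T(g')^*aT(g)$. The mean of $Q(g,g)$ is $U^*(1\otimes a)U$, where $U=\sum_{j\leq(1/2-\epsilon)n}V_j$. Since $\|U-V\|\to0$, this mean tends to $\varphi(a)1$ by \eqref{dix}.

By Jensen's inequality and the change of variables $(g\pm g')/\sqrt2$, we have:
$$\mathbb E\|Q(g,g)-\mathbb EQ(g,g)\|\leq\mathbb E\|Q(g,g)-Q(g',g')\|\leq2\,\mathbb E\|Q(g,g')\|$$
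Now expand $T$ and $a$ by using \eqref{block}. Then $Q(g,g')$ is a sum of $O(n^2)$ terms, each of which shifts the level by a fixed amount. Since $\beta_j\leq1$, each has norm $O(\|z_{j'}(g')^*yz_j(g)\|)$, where $y$ belongs to a finite set of local operators determined by $a$. By Lemma \ref{random} the total mean is $O(n^2q^{\epsilon n/2})$.
\end{proof}

\begin{theorem}\label{infinite}
A homogeneous space whose invariant state is not a trace, and which is infinite dimensional, is purely infinite.
\end{theorem}

\begin{proof}
Take a $\lambda$-multiplet with $\lambda<1$, of type $k$. The products of $m$ of its entries span a nonzero invariant space, which contains a $\lambda^m$-multiplet $x$ of some type $n\leq km$. Only finitely many eigenvalues occur in each $K_n$, so $n\to\infty$ with $m$.

Choose $0<\epsilon<1/2$ with $\lambda\leq q^{4\epsilon k}$. Then $\|x\|_{row}\leq q^{2\epsilon n}$. For $j>(1/2-\epsilon)n$, Lemma \ref{beta} (2) and Lemma \ref{random} give:
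$$\beta_j\leq Cq^{\epsilon n},\qquad\mathbb E\|x^j(g)\|\leq Cq^{2\epsilon n}\max(q^{j-n/2},1)\leq Cq^{\epsilon n}$$
Thus Proposition \ref{isom} applies, and $\mathbb E\|x(g)-T(g)\|\to0$. Since $\mathcal A$ has countable dimension, we can choose values of $g$ such that $x(g)^*ax(g)\to\varphi(a)1$ for all $a\in\mathcal A$. The elements $x(g)\in A$ are then bounded, so this holds for all $a\in A$. If $a$ is positive and nonzero, then $x(g)^*ax(g)$ is eventually invertible, as required.
\end{proof}

\section{Selflessness}

In this section $A$ is an infinite dimensional homogeneous space, and $\varphi$ is a trace. We denote by $A^{\mathcal U}$ a norm ultrapower, by $*$ the reduced free product, and by $s$ a semicircular variable.

By \cite[Theorems 2.6 and 3.1]{rob}, $A$ is selfless as soon as the inclusion $A\subset A^{\mathcal U}$ extends to a trace-preserving embedding of $A*C^*(s)$, and $A$ then has stable rank one and strict comparison. We use the following form of Ozawa's criterion \cite{oza}.

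\begin{lemma}\label{crit}
Let $T$ belong to a $C^*$-algebra which contains $A$ unitally, with $T^*aT=\varphi(a)1$ for $a\in A$. If the inclusion $A\subset A^{\mathcal U}$ extends to a $*$-homomorphism $C^*(A,T+T^*)\to A^{\mathcal U}$, then $A$ is selfless.
\end{lemma}

\begin{proof}
The universal algebra for the relations $T^*aT=\varphi(a)1$ is the reduced free product of $A$ with the Toeplitz algebra, see \cite{pim}, \cite{shl}. Inside it, $A$ and $T+T^*$ generate $A*C^*(s)$. We thus get a unital map $A*C^*(s)\to A^{\mathcal U}$. It is injective and trace-preserving, because $A*C^*(s)$ is simple with a unique trace, by \cite[Theorem 2]{dyk}.
\end{proof}

In order to construct $T$ we must choose the multiplets well. Consider the spaces:
$$N_{r,k}=\{X\in B(H_r,H_k)\otimes A\ |\ (\id\otimes\alpha)(X)=(u^k_{13})^*X_{12}u^r_{13}\}$$
These are the morphism spaces between the equivariant modules $H_r\otimes A$. For $x\in K_n$ we have $x^{[r]}\in N_{r,n-r}$. The $C^*$-algebra $N_r=N_{r,r}$ has dimension $\sum_{i\leq r}\dim K_{2i}$, and carries the trace $\mu=\Tr\otimes\varphi$.

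By ergodicity, $(\Tr\otimes\id)(p)=\mu(p)1$ for $p\in N_r$. If $p$ is a nonzero projection, then $1\leq\sum_b\|p_{bb}\|\leq d_r\mu(p)$. We define two invariants of $A$:
$$\mu_A=\inf\{\mu(p)\ |\ r\in I,\ p\in N_r\text{ a nonzero projection}\},\qquad\rho_A=\limsup_n(\dim K_n)^{1/n}$$

\begin{proposition}\label{generic}
If $\mu_A>0$ or $\rho_A>1$, then $A$ is selfless.
\end{proposition}

\begin{proof}
For each large $n$, let $r\in I$ satisfy $n/3-2\leq r\leq n/3$. We claim that there are $c>0$ and self-adjoint multiplets $x$, of types $n\to\infty$, such that:
\begin{equation}\label{good}
\sum_ix_i^2=1,\qquad q^{r/2}\|x^{[r]}\|=O(e^{-cn})
\end{equation}

The self-adjoint multiplets of type $n$ form a real Hilbert space of dimension $\dim K_n$, and $X=x^{[r]}$ satisfies $\mu(X^*X)=\|x\|^2$. If $\mu_A>0$, then any unit vector $x$ has $\|X\|^2\leq1/\mu_A$, and \eqref{good} holds.

Assume $\rho=\rho_A>1$, and put $D=\dim N_{n-r}\geq\dim N_r$. The space $N_{r,n-r}$ is a corner of a finite dimensional $C^*$-algebra. As such, it is a direct sum of at most $D$ spaces of rectangular matrices, whose sides are at most $\sqrt D$. Take $1/4$-nets of unit vectors on both sides of each block. Then $\|X\|$ is at most twice the largest modulus of $e^{C\sqrt D}$ linear functionals of $x$. Each of these has norm at most $d_r^{1/2}$, since the minimal projections of $N_r$ have trace at least $1/d_r$. By concentration on the sphere, some unit vector $x$ satisfies:
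$$\|X\|^2\leq Cd_r\sqrt D/\dim K_n$$
We have $\sqrt D\leq\rho^{2n/3+o(n)}$, and $\dim K_n=\rho^{n+o(n)}$ along a subsequence. This proves \eqref{good}.

By Lemma \ref{beta} (3) we now have $\beta_j=O(e^{-cn})$ for $j>n/3$. Thus Proposition \ref{isom} applies, with $\epsilon=1/6$. Since $x(g)$ is self-adjoint we have $x^j(g)^*=x^{n-j}(g)$, and so:
$$\mathbb E\|x(g)-T(g)-T(g)^*\|\leq C\sum_{n/3<j\leq n/2}\beta_j\,\mathbb E\|z_j(g)\|\to0$$
For suitable values of $g$, the operators $T(g)$ therefore define an element $T\in B(\mathcal H)^{\mathcal U}$ with $T^*aT=\varphi(a)1$ and $T+T^*\in A^{\mathcal U}$. We conclude by Lemma \ref{crit}.
\end{proof}

Exactly one tracial space is not covered by this argument.

\begin{lemma}\label{except}
The boundary $A_\infty$ is a homogeneous space, with invariant state $\tau$. If $\mu_A=0$ and $\rho_A=1$, then $A\simeq A_\infty$.
\end{lemma}

\begin{proof}
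The adjoint actions $f\to u^l(f\otimes1)(u^l)^*$ on the algebras $B(H_l)$ commute with the maps $y_a\to y_l$. Hence they induce an ergodic coaction on $A_\infty$, with invariant state $\tau$, as in \cite{vve}. Since each $B(H_l)$ is multiplicity-free, we have $\dim K_n\leq1$.

To see that this coaction is injective, we check that $\tau$ is faithful. For $\xi\in H_r$, Schur's lemma gives $\|y_0(\xi)\|_2^2=\|\xi\|^2/(q^rd_r)$. If $y$ is local of degree $0$ and $\|\xi\|=1$, then \eqref{loc} gives $\|y\,y_0(\xi)-y_0(y_r\xi)\|=O(q^r)$. Thus $\|y_r\|\leq\|\pi_\tau(y)\|+O(q^r)$, so $\pi_\tau$ is isometric.

Next, the projections of $H_r\otimes H_l$ onto $H_{l-r}$ have entries $w^{-2}y_r(e_i)^*y_r(e_p)$, where $w^2=q^rd_l/d_{l-r}\to1$. They define a projection in the algebra $N_r$ of $A_\infty$, having trace $\lim_ld_{l-r}/d_l=q^r$. So $A_\infty$ is infinite dimensional, and its invariants are $0$ and $1$.

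It remains to show that at most one tracial space has these invariants. By monoidal equivalence \cite{bdv}, \cite{dvv}, $A$ corresponds to a homogeneous space over $SU_{-q}(2)$, with the same spaces $N_{r,k}$, and with integer spins only when $I=2\mathbb N$. By the classification in \cite{dya}, this space is determined by a connected weighted graph $\Gamma$ with a base vertex $o$. The vertices are the irreducible equivariant modules, and the edges describe tensoring with the fundamental representation. Opposite edges have inverse weights, and the weights leaving each vertex add up to $\delta$. The weight of a simple edge is the partial trace of the corresponding projection.

We have $\dim K_n=U_n(\Gamma)_{oo}$, where $U_n$ are the Chebyshev polynomials of the second kind for $[-2,2]$. The support of the spectral measure of $\Gamma$ at $o$ contains $\|\Gamma\|$, so $\rho_A=1$ forces $\|\Gamma\|\leq2$. Since $\mu$ is tracial, its value on a minimal projection of $N_r$ depends only on the corresponding vertex. Thus $\mu_A=0$ forces $\Gamma$ to be infinite. The infinite connected graphs of norm at most $2$ are the line, the half-line, and the half-line with a fork or a loop at its end.

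On these graphs the weights are the ratios $f(v')/f(v)$ of a positive function with $\Gamma f=\delta f$ and $f(o)=1$. Following the geodesic from $o$, we see that $f(v)$ is the value of $\mu$ at $v$. On the three one-ended graphs, $f$ increases away from the finite end, because $\delta>2$. On the line we have $f(v)=aq^v+bq^{-v}$ with $a,b\geq0$. So $\mu_A=0$ leaves only the line, with $f(v)=q^{\pm v}$, and this is a single pointed weighted graph up to isomorphism.
\end{proof}

\begin{proposition}\label{boundary}
$A_\infty$ is selfless.
\end{proposition}

\begin{proof}
Write $A=A_\infty$. By Theorem \ref{simple} it is simple, with a unique trace. It is also nuclear, being a generalized inductive limit of matrix algebras along completely positive contractions \cite{bki}.

For $y\in A$ put $\theta_n(y)=(y_{n+l})_l$, where $y_{n+l}$ is extended by zero to $H_n\otimes H_l$. By Proposition \ref{facts} (2), the projection $p_n=\theta_n(1)$ belongs to $B(H_n)\otimes A$. Looking at local operators, we see that $\theta_n$ is an isomorphism of $A$ onto $p_n(B(H_n)\otimes A)p_n$.

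Let $\mathcal D=\prod_{\mathcal U}B(H_n)$ be the norm ultraproduct. It contains $A$, and the transposed algebra $A^t\simeq A^{op}$. These commute by \eqref{loc}, so they generate the algebra $\mathcal D_0=A\otimes A^t$, which is simple with a unique trace. In particular, the norms and traces of the matrices representing an element of $\mathcal D_0$ converge to its norm and trace. By Male's theorem \cite{mal}, such a strongly convergent family is almost surely strongly asymptotically free from a GUE matrix. Hence $\mathcal D_0\subset\mathcal D$ extends to an embedding of $\mathcal D_1=\mathcal D_0*C^*(s)$. By nuclearity of $A$ we get a $*$-homomorphism:
$$\Theta:\mathcal D_1\otimes A\to\prod_{\mathcal U}(B(H_n)\otimes A)$$

Applying Proposition \ref{facts} (2) twice, with $P_{2R}$ placed across the cut between $H_n$ and $H_l$, we have:
$$\|P_{n+l}-(P_n\otimes P_l)(1\otimes P_{2R}\otimes1)(P_n\otimes P_l)\|\leq Cq^R$$
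Expand $P_{2R}$ in $B(H_R)\otimes B(H_R)$, and let $R\to\infty$. Since $\Theta$ is isometric on the simple algebra $\mathcal D_0\otimes A$, we get $(p_n)=\Theta(p)$ for a projection $p\in A^t\otimes A$. By \eqref{loc}, the embedding $\theta(y)=(y\otimes1)p$ satisfies $\Theta\theta(y)=(\theta_n(y))_n$. We also have:
$$(\tau\otimes\id)\theta(y)=\tau(y)\lim_n\lim_l\frac{d_{n+l}}{d_nd_l}=(1-q^2)\tau(y)$$

Now write $s=S+S^*$ in the free product of $\mathcal D_0$ with the Toeplitz algebra, where $S^*dS=\tau(d)$ for $d\in\mathcal D_0$. The element $T=(1-q^2)^{-1/2}p(S\otimes1)p$ satisfies $T^*\theta(y)T=\tau(y)p$. Finally, $T+T^*$ belongs to $p(\mathcal D_1\otimes A)p$, which $\Theta$ maps into $\prod_{\mathcal U}\theta_n(A)\simeq A^{\mathcal U}$. Lemma \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
Simplicity and the assertions about traces and factors are in Theorem \ref{simple}. In the tracial case, selflessness follows from Proposition \ref{generic}, Lemma \ref{except} and Proposition \ref{boundary}. In the other case $A$ is purely infinite by Theorem \ref{infinite}, and purely infinite simple algebras are selfless by \cite{oza}.
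\end{proof}

We finish with the examples coming from \cite{bbc}. Let $u_{ij}$ and $p_{ij}$ be the standard coordinates on $O_N^+$ and $S_N^+$.

\begin{theorem}
The following algebras are simple and selfless, and have a unique trace, stable rank one and strict comparison:
\begin{enumerate}
\item $C_r(O_N^+)$ for $N\geq3$, and $C_r(G_{aut}(B))$ for $\dim B\geq5$.
\item The free sphere $C^*(u_{1j})$ and the free projective space $C^*(u_{1i}u_{1j})$ of \cite{bgo}, inside $C_r(O_N^+)$, for $N\geq3$.
\item The subalgebra of $C_r(S_N^+)$ generated by the free hypergeometric variables $X_j=\sum_{i=1}^mp_{ij}$, with $j=1,\ldots,N$, for $N\geq5$ and $2\leq m\leq N-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
These algebras are invariant under right translations, so they are tracial homogeneous spaces. It is enough to see that the underlying $*$-algebras are infinite dimensional. This is clear in (1), and in (2) it follows by restriction to $O_N$. In (3), use the magic unitary which has two universal $2\times2$ magic blocks, on rows $1,m+1$ and columns $1,3$, and on rows $2,m+2$ and columns $2,4$, and a permutation matrix elsewhere. It sends $X_1,X_2$ to the universal pair of projections.
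\end{proof}

\section{Concluding remarks}

Theorem A gives a dichotomy for the homogeneous spaces, but it does not classify them up to isomorphism. We have not settled the following points:

\begin{enumerate}
\item Does Theorem A hold for $O_F^+$, with $F$ of size at least $3$? Our arguments use the Kac condition through the partial traces, and through the fact that $t_r$ is maximally entangled.

\item Theorem B holds for $PO_n^+$, whose actions are actions of $O_n^+$, but fails for its twist $S_{n^2}^+$, which permutes the ideals of $\mathbb C^{n^2}$. Does every non-invariant ideal of an $S_N^+$-algebra arise from the standard action on $N$ points?

\item Are the ${\rm II}_1$ factors of $PO_n^+$ and $S_{n^2}^+$ isomorphic for $n\geq3$? More generally, how much of the weighted graph of a homogeneous space is remembered by its factor?
\end{enumerate}

\end{document}
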